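\documentclass[11pt,a4paper]{article}
\usepackage{fullpage}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amssymb}
\usepackage[leqno]{amsmath}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator\clo{cl}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cB}{\mathcal{B}}

\title{Packing common bases of an arbitrary matroid and a split matroid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the problem of packing common bases of two matroids when one of them is completely arbitrary and the other is an elementary split matroid. We show that every integer point in the $k$-th dilate of the common base polytope is the sum of $k$ bases of the first matroid, all but at most one of which are common bases. The exception cannot be avoided for any $k\geq 2$. Consequently, a maximum packing of common bases under arbitrary capacities can be approximated in polynomial time with additive error one. The same error is obtained for packing common spanning sets and for covering by common independent sets.

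We also give a condition under which nothing is lost. If the hyperplanes of one of the matroids have nullity at most $k/4$, then the natural necessary condition for the existence of $k$ disjoint common bases is sufficient. For sparse paving matroids, which are conjectured to include almost all matroids, this holds for every $k\neq 2$, whereas the case $k=2$ requires exponentially many oracle calls.
\end{abstract}

\section{Introduction}

Split matroids come from the work of Joswig and Schr\"oter~\cite{JS} in tropical geometry. B\'erczi, Kir\'aly, Schwarcz, Yamaguchi and Yokoi~\cite{BKSYY} singled out the subclass of elementary split matroids and described it by hypergraphs, with the aim of making these matroids usable in optimization. The subclass contains the connected split matroids, the paving matroids and their duals. A natural test of its usefulness is the packing of common bases, a basic problem of matroid optimization that is intractable in general.

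Let $M$ and $N$ be matroids of rank $r$ on a ground set $S$, with base polytopes $P(M)$ and $P(N)$. Their \textbf{common base polytope} is $P(M,N)=P(M)\cap P(N)$. Every integer point of $kP(M)$ is a sum of $k$ bases, and this is why packing and covering are well understood for one matroid. An integer point of $kP(M,N)$ is a sum of $k$ bases of $M$, and also a sum of $k$ bases of $N$, but it need not be a sum of $k$ common bases. Rota's basis conjecture and Woodall's conjecture on dijoins can both be phrased as statements that certain pairs of matroids have many disjoint common bases; see~\cite{BScomplexity}.

In this paper we determine how far the decomposition can fail when $N$ is an elementary split matroid and nothing is assumed about $M$.

\paragraph{Previous work.}
Davies and McDiarmid~\cite{DM} proved that the decomposition exists when both matroids are strongly base orderable. B\'erczi and Schwarcz~\cite{BSsbo} extended this to a larger class, to which again both matroids have to belong. In general, deciding the existence of two disjoint common bases takes exponentially many oracle calls~\cite{BScomplexity}.

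For arbitrary pairs one therefore looks for approximate statements. If $S$ can be covered by $k$ independent sets in each matroid, then it can be covered by $2k$ common independent sets by a theorem of Aharoni and Berger~\cite{AB}; see~\cite{BG} for a refinement and~\cite{AMPSZ} for algorithms. The Aharoni--Berger conjecture predicts that $k+1$ sets suffice, and this was proved for $k=2$ by Aharoni, Berger and Ziv~\cite{ABZ}. On the packing side, if each matroid has $k$ disjoint bases, then there are $\lfloor k/2\rfloor$ disjoint common spanning sets~\cite[Corollary~6.3]{poly}.

The work closest to ours is the proof of the equitability conjecture by Akrami, Liu, Raj and V\'egh~\cite{ALRV}. It yields a partition into common bases when $M$ is arbitrary and $N$ is the direct sum of two uniform matroids. These are precisely the disconnected elementary split matroids. A connected one may be defined by exponentially many overlapping hyperedges, while already two sets cannot always be split evenly at the same time~\cite{ALRV}. Another related result is the proof of Rota's basis conjecture for paving matroids by Geelen and Humphries~\cite{GH}, where the second matroid is a partition matroid.

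\paragraph{Our results.}
The first main result, Theorem~\ref{thm:main}, holds for every matroid $M$ and every elementary split matroid $N$. It states that each integer point of $kP(M,N)$ is the sum of $k-1$ common bases and one further basis of $M$. This is best possible for every $k\geq 2$. It follows that the maximum number of common bases that can be packed under given integer capacities is either the fractional optimum rounded down, or one less. We also obtain $k-1$ disjoint common spanning sets in place of $\lfloor k/2\rfloor$, and a cover by $k+1$ common independent sets in place of $2k$. All of these can be found in polynomial time.

The exchanges in $M$ are supplied by the exchange theorem of~\cite{ALRV}. What we add is a way of handling all hyperedges of $N$ at once. A set that meets the bound of one hyperedge with equality satisfies all the other bounds, and this lets us pass violations from basis to basis until only one remains.

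The second main result, Theorem~\ref{thm:exact}, removes the exceptional basis when the integer point is the all-one vector and the hyperplanes of $N$ have nullity at most $k/4$. Here $N$ need not be split. For hyperplanes of nullity at most one, $k\geq 3$ is enough. This gives an exact characterization of the existence of $k$ disjoint common bases of an arbitrary matroid and a sparse paving matroid for every $k\neq 2$. Almost all matroids are conjectured to be sparse paving~\cite{MNWW}.

We do not settle the Aharoni--Berger conjecture for general pairs. We also leave open whether the exact statement for $k\geq3$ extends to all elementary split matroids; see Remark~\ref{rem:open}.

\medskip

Section~\ref{sec:pre} collects the notation and the known results that we use. The decomposition theorem is proved in Section~\ref{sec:dec}, and the exact partition theorem in Section~\ref{sec:exact}. Section~\ref{sec:app} derives the consequences for packing and covering.

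\section{Preliminaries}
\label{sec:pre}

Throughout, $S$ is a set of $n$ elements. We write $X-Y$ for set difference, and $X-e$ and $X+e$ for removing and adding a single element. The characteristic vector of $X$ is $\chi_X$, and $x(X)=\sum_{e\in X}x(e)$ for a vector $x$. The rank function and the closure operator of a matroid $N$ are $r_N$ and $\clo_N$. The \textbf{nullity} of $X$ is $\nu_N(X)=|X|-r_N(X)$; it is monotone under inclusion. A \textbf{hyperplane} is a maximal non-spanning set. A matroid is \textbf{$k$-coverable} if its ground set is the union of $k$ independent sets. In algorithmic statements, matroids are given by independence oracles.

The \textbf{base polytope} of a rank-$r$ matroid $M$ is the convex hull of the characteristic vectors of its bases. It equals
\[
P(M)=\{x\in\mathbb{R}^S_{\geq0}\mid x(S)=r,\ x(X)\leq r_M(X)\text{ for all }X\subseteq S\}.
\]
The following facts are part of Edmonds' theory of matroid union and polymatroid intersection; see~\cite[Chapters 41, 42, 46 and 47]{Schrijver}.

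\begin{prop}\label{prop:edmonds}
Let $M$ and $N$ be matroids of the same rank on $S$, and let $k$ be a positive integer.
\begin{enumerate}[label=(\alph*)]\itemsep0em
\item Every integer point of $kP(M)$ is the sum of the characteristic vectors of $k$ bases. These can be found in time polynomial in $n$ and $k$.\label{it:idp}
\item $P(M,N)$ is the convex hull of the characteristic vectors of the common bases. A rational point of it can be written as a convex combination of at most $n+1$ of these in polynomial time.\label{it:cara}
\item For $w\in\bZ^S$, the polytope $\{x\in kP(M,N)\mid x\leq w\}$ is integer. If it is nonempty, then an integer point of it can be found in polynomial time.\label{it:box}
\end{enumerate}
\end{prop}

We need two exchange properties. The first is the symmetric exchange theorem of Brualdi~\cite{Brualdi}.

\begin{prop}\label{prop:sym}
If $X$ and $Y$ are bases of a matroid and $e\in X-Y$, then there is an $f\in Y-X$ such that $X-e+f$ and $Y-f+e$ are bases.
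\end{prop}

The second is due to Akrami, Liu, Raj and V\'egh~\cite[Theorem 1.4]{ALRV}. They state it for disjoint bases, and the form below follows by contracting $X\cap Y$. The exchange may involve many elements.

\begin{prop}\label{prop:unit}
Let $X$ and $Y$ be bases of a matroid on $S$, and let $H\subseteq S$ satisfy $|X\cap H|>|Y\cap H|$. Then there are bases $X'$ and $Y'$ with $\chi_{X'}+\chi_{Y'}=\chi_X+\chi_Y$ and $|X'\cap H|=|X\cap H|-1$. They can be found in polynomial time.
\end{prop}

Finally, we recall the hypergraph description from~\cite[Section 3]{BKSYY}.

\begin{prop}\label{prop:split}
Let $H_1,\dots,H_q\subseteq S$, and let $r\leq n$ and $r_1,\dots,r_q$ be non-negative integers with
\begin{equation}\label{eq:H}
|H_i\cap H_j|\leq r_i+r_j-r\quad\text{for } i\neq j.
\end{equation}
Then the sets $X$ with $|X|\leq r$ and $|X\cap H_i|\leq r_i$ for all $i$ are the independent sets of a matroid $N$, and
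\begin{equation}\label{eq:rank}
r_N(Z)=\min\big\{r,\ |Z|,\ \min_i\{|Z-H_i|+r_i\}\big\}.
\end{equation}
\end{prop}

Matroids of this form are the \textbf{elementary split matroids}. As shown in~\cite{BKSYY}, they are exactly the connected split matroids and the direct sums of two uniform matroids. Each has a \textbf{non-redundant} representation, in which $r$ is the rank of $N$ and $r_i\leq r-1$, $|H_i|\geq r_i+1$ hold for all $i$. The \textbf{sparse paving} matroids correspond to the case when $r_i=r-1$ and $|H_i|=r$ for all $i$. By~\eqref{eq:rank}, if $N$ has rank $r$, then
\begin{equation}\label{eq:poly}
P(N)=\{x\in[0,1]^S\mid x(S)=r,\ x(H_i)\leq r_i\text{ for all } i\}.
\end{equation}

\section{Decomposition into common bases}
\label{sec:dec}

In this section, $N$ is an elementary split matroid of rank $r$ with a fixed non-redundant representation. For an $r$-element set $X$, the \textbf{excess} of $X$ on $H_i$ is
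\[
\varepsilon_i(X)=|X\cap H_i|-r_i .
\]
We say that $X$ \textbf{overfills} $H_i$ if $\varepsilon_i(X)>0$. Thus $X$ is a basis of $N$ if and only if it overfills no hyperedge. The next lemma shows that it is enough to watch one hyperedge at a time.

\begin{lem}\label{lem:excess}
Let $X$ be an $r$-element set with $\varepsilon_i(X)\geq 0$.
\begin{enumerate}[label=(\alph*)]\itemsep0em
\item We have $\varepsilon_j(X)\leq-\varepsilon_i(X)$ for all $j\neq i$, and $\nu_N(X)=\varepsilon_i(X)$. In particular, $X$ is a basis of $N$ if $\varepsilon_i(X)=0$.\label{it:one}
\item If $\varepsilon_i(X)>0$, then $H_i=\clo_N(C)$ for every circuit $C\subseteq X$ of $N$.\label{it:find}
\end{enumerate}
\end{lem}

\begin{proof}
By~\eqref{eq:H}, we have $|X\cap H_i|+|X\cap H_j|\leq |X|+|H_i\cap H_j|\leq r_i+r_j$, which is the inequality in~\ref{it:one}. Since $|X-H_j|+r_j=r-\varepsilon_j(X)$ for all $j$, formula~\eqref{eq:rank} gives $r_N(X)=r-\varepsilon_i(X)$.

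For~\ref{it:find}, note that $H_i$ is the only hyperedge overfilled by $X$. Hence $C$ is a subset of $H_i$ of size $r_i+1$. As $r_N(H_i)\leq r_i=r_N(C)$, the circuit spans $H_i$. Let $e\in S-H_i$ and evaluate~\eqref{eq:rank} at $Z=H_i+e$. The terms $r$, $|Z|$ and $|Z-H_i|+r_i$ are at least $r_i+1$. For $j\neq i$, we have $|Z-H_j|+r_j\geq (r_i+1)-(r_i+r_j-r)+r_j=r+1$. Thus $e\notin\clo_N(H_i)$.
\end{proof}

\begin{thm}\label{thm:main}
Let $M$ be an arbitrary matroid and $N$ an elementary split matroid, both of rank $r$ on $S$. Let $k\geq 2$, and let $x$ be an integer point of $kP(M,N)$. Then there are bases $B_1,\dots,B_k$ of $M$ with $x=\chi_{B_1}+\dots+\chi_{B_k}$ such that
\begin{enumerate}[label=(\roman*)]\itemsep0em
\item $B_2,\dots,B_k$ are bases of $N$, and\label{it:m1}
\item $\chi_{B_1}+\chi_{B_2}\in 2P(N)$.\label{it:m2}
\end{enumerate}
The bases, listed with multiplicities, can be found in time polynomial in $n$ and $\log k$.
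\end{thm}

\begin{proof}
By a \emph{decomposition} we mean a family of $k$ bases of $M$ whose characteristic vectors sum to $x$. One exists by Proposition~\ref{prop:edmonds}\ref{it:idp}. A member is \emph{good} if it is a basis of $N$, and \emph{bad} otherwise. By Lemma~\ref{lem:excess}, a bad member overfills exactly one hyperedge. The \emph{potential} of a decomposition is the pair $(b,s)$, where $b$ is the number of bad members and $s$ is the sum of the nullities of the members in $N$. Potentials are compared lexicographically.

Suppose that two members satisfy $\varepsilon_i(X)>0>\varepsilon_i(Y)$. Applying Proposition~\ref{prop:unit} in $M$ with $H=H_i$ lowers the first excess by one and raises the second by one. We repeat this until one of the two excesses becomes zero, and call the whole operation \emph{balancing $X$ and $Y$ on $H_i$}. It replaces $X$ and $Y$ by bases $X'$ and $Y'$ of $M$, and at least one of these is good by Lemma~\ref{lem:excess}\ref{it:one}.

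We show that a decomposition either has the required form or can be changed into one with smaller potential. If $b=0$, then it has the required form. Assume that $b\geq1$.

\medskip
\noindent\textbf{Case 1.} \emph{Two bad members overfill different hyperedges.}

Say $X$ overfills $H_i$ and $Y$ overfills $H_j$. Then $\varepsilon_i(Y)\leq-\varepsilon_j(Y)<0$, so we can balance $X$ and $Y$ on $H_i$. This decreases $b$.

\medskip
In the remaining cases, all bad members overfill the same hyperedge $H_i$. Let $X$ be one of them. The excesses of the $k$ members on $H_i$ add up to $x(H_i)-kr_i\leq0$. Hence some member $Y$ has $\varepsilon_i(Y)<0$, and such a member is good.

\medskip
\noindent\textbf{Case 2.} $\varepsilon_i(X)+\varepsilon_i(Y)\geq0$.

Balancing $X$ and $Y$ on $H_i$ gives $\varepsilon_i(Y')=0$ and $0\leq\varepsilon_i(X')<\varepsilon_i(X)$. By Lemma~\ref{lem:excess}\ref{it:one}, $Y'$ is good and $\nu_N(X')<\nu_N(X)$. So $b$ does not increase and $s$ decreases.

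\medskip
\noindent\textbf{Case 3.} $\varepsilon_i(X)+\varepsilon_i(Y)<0$ \emph{and} $b\geq2$.

Balancing $X$ and $Y$ on $H_i$ gives $\varepsilon_i(X')=0$ and $\varepsilon_i(Y')<0$. Thus $X'$ is good. If $Y'$ is good too, then $b$ has decreased. Otherwise $b$ is unchanged and $Y'$ overfills a hyperedge other than $H_i$. Since $b\geq 2$, some untouched member still overfills $H_i$. Now Case 1 applies to the new decomposition and decreases $b$.

\medskip
\noindent\textbf{Case 4.} $\varepsilon_i(X)+\varepsilon_i(Y)<0$ \emph{and} $b=1$.

Set $B_1=X$ and $B_2=Y$, so that~\ref{it:m1} holds. For $j\neq i$, we have $\varepsilon_j(X)<0$ and $\varepsilon_j(Y)\leq0$. Hence $\varepsilon_j(X)+\varepsilon_j(Y)\leq 0$ for every $j$, including $j=i$, and~\ref{it:m2} follows from~\eqref{eq:poly}.

\medskip
This proves existence. The potential takes $O(k^2r)$ values, and each improvement uses Proposition~\ref{prop:unit} at most $2r$ times. The overfilled hyperedges can be computed from the oracle by Lemma~\ref{lem:excess}\ref{it:find}, so the hypergraph need not be given. The procedure is therefore polynomial in $n$ and $k$.

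For large $k$, first use Proposition~\ref{prop:edmonds}\ref{it:cara} to write $x=\sum_B\lambda_B\chi_B$ with at most $n+1$ common bases $B$ and $\lambda_B\geq0$, $\sum_B\lambda_B=k$. Set aside $\lfloor\lambda_B\rfloor$ copies of each $B$. The remainder is an integer point of $k'P(M,N)$ for some $k'\leq n$. If $k'\leq1$, then it is zero or the characteristic vector of a common basis. Otherwise we apply the procedure to it.
\end{proof}

By~\ref{it:m2}, every integer point of $kP(M,N)$ is the sum of $k-2$ vertices of $P(M,N)$ and one integer point of $2P(M,N)$. In other words, the integer points of the cone over the common base polytope are generated in degrees one and two.

\begin{rem}\label{rem:sharp}
The exceptional basis is needed for every $k\geq2$, as the standard example on $K_4$ shows. Let $N=M(K_4)$, which is sparse paving. Let $M$ be the partition matroid whose classes are the three perfect matchings. The bases of $M$ are the four triangles and the four stars $T_1,\dots,T_4$, so the common bases are the stars. Their characteristic vectors are linearly independent. Hence the integer point
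\[
x=\chi_S+(k-2)\chi_{T_1}=\tfrac12(\chi_{T_1}+\dots+\chi_{T_4})+(k-2)\chi_{T_1}
\]
of $kP(M,N)$ is not a sum of characteristic vectors of common bases.
\end{rem}

\section{Exact partitions}
\label{sec:exact}

For $k\geq3$, the vector in Remark~\ref{rem:sharp} uses some elements more than once. We now turn to partitions of the ground set, and show that the exceptional basis can be eliminated if the hyperplanes of $N$ are small. In this section $N$ is not assumed to be split.

\begin{thm}\label{thm:exact}
Let $M$ and $N$ be matroids of rank $r$ on $S$, where $S$ is the disjoint union of $k$ bases of $M$ and $N$ is loopless. Let $t$ be a positive integer such that every hyperplane of $N$ has nullity at most $t$. If $k\geq4t$, or if $t=1$ and $k\geq3$, then $S$ can be partitioned into $k$ common bases. Such a partition can be found in polynomial time.
\end{thm}

\begin{proof}
The case $r\leq1$ is trivial, so let $r\geq2$. Circuits, closures and nullities are taken in $N$. Every non-spanning set lies in a hyperplane, hence it has nullity at most $t$.

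Call a partition of $S$ into $k$ bases of $M$ \emph{optimal} if the sum of the nullities of its classes is as small as possible. Suppose to the contrary that this minimum is positive. A pair $(\cB,e)$ is \emph{active} if $\cB$ is an optimal partition and $e$ lies in a circuit contained in a class $X$ of $\cB$. A class $Y$ is \emph{clear} for this pair if $Y\cap\clo_N(X)=\emptyset$. The set $X$ is non-spanning and has positive nullity, so $|\clo_N(X)-X|\leq t-1$. Consequently,
\begin{equation}\label{eq:clear}
\text{every active pair has at least $k-t$ clear classes.}
\end{equation}

Let $(\cB,e)$ be active with $e\in X\in\cB$, and let $Y$ be clear. By Proposition~\ref{prop:sym}, there is an $f\in Y$ such that replacing $X$ and $Y$ by $X-e+f$ and $Y-f+e$ gives another partition $\cB_Y$ into bases of $M$. Since $e$ lies in a circuit of $X$ and $f\notin\clo_N(X)$, we have $r_N(X-e+f)=r_N(X)+1$. The optimality of $\cB$ then forces
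\[
r_N(Y-f+e)\leq r_N(Y)-1\leq r_N(Y-f),
\]
so equality holds throughout. Therefore $\cB_Y$ is optimal, and there is a circuit $C_Y$ with $e\in C_Y\subseteq Y-f+e$. In particular,
\begin{equation}\label{eq:pass}
(\cB_Y,g)\text{ is active for every } g\in C_Y .
\end{equation}

For an $r$-element set $Z$ and $g\in S-Z$, define
\[
w(g,Z)=|\{h\in Z\mid g\in\clo_N(Z-h)\}| .
\]
Each set $Z-h$ is non-spanning, so its closure contains at most $t$ further elements. This gives
\begin{equation}\label{eq:cap}
\sum_{g\in S-Z}w(g,Z)\leq rt .
\end{equation}
On the other hand, in the situation above we have $e\in\clo_N(Y-h)$ for every $h\in Y-C_Y$, and $f$ is such an element. Hence, for an active pair $(\cB,e)$ and a clear class $Y$,
\begin{equation}\label{eq:low}
w(e,Y)\geq r-|C_Y-e|\geq1 .
\end{equation}
We will show that~\eqref{eq:pass} produces more active elements than~\eqref{eq:cap} allows.

\medskip
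\noindent\textbf{Case 1.} $t=1$ \emph{and} $k\geq3$.

By~\eqref{eq:clear}, for any active pair all classes are clear except the one containing the active element. Take an active pair $(\cB,e)$, a circuit $C$ with $e\in C\subseteq X\in\cB$, and two further classes $Y$ and $Z$. As $N$ is loopless and $C\cap C_Y=\{e\}$, the circuits $C$ and $C_Y$ are distinct. Their union thus has nullity at least two. It is therefore spanning, and $|C\cup C_Y|\geq r+2$.

The set $Z$ is a class of both $\cB$ and $\cB_Y$. Apply~\eqref{eq:low} with the clear class $Z$ to the pairs $(\cB,g)$ for $g\in C$ and $(\cB_Y,g)$ for $g\in C_Y$. We get $w(g,Z)\geq1$ for all $g\in C\cup C_Y$, contradicting~\eqref{eq:cap}.

\medskip
\noindent\textbf{Case 2.} $k\geq4t$.

Put $p=k-t-1$, so that $p\geq 3t-1$ and every active pair has at least $p+1$ clear classes. For an active pair $(\cB,e)$, let $\mu(\cB,e)$ be the minimum of $\sum_{j=1}^p w(e,Y_j)$ over all choices of $p$ distinct clear classes $Y_1,\dots,Y_p$. Fix an active pair $(\cB,e)$ for which this value is smallest, and denote the value by $\mu$. By~\eqref{eq:low}, we have $\mu\geq p$.

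Let $C$ be a circuit with $e\in C\subseteq X\in\cB$. Let $Y_1,\dots,Y_p$ attain $\mu$, and let $Y_{p+1}$ be one more clear class. Consider the disjoint union
\[
A=C\cup(C_{Y_1}-e)\cup\dots\cup(C_{Y_{p+1}}-e).
\]
Since $N$ is loopless, $|C|\geq2$ and $|C_{Y_j}-e|\geq1$. Moreover, $|C_{Y_j}-e|\geq r-w(e,Y_j)$ by~\eqref{eq:low}. Thus
\begin{equation}\label{eq:A}
|A|\geq\max\{p,\,pr-\mu\}+3 .
\end{equation}

For $g\in A$, let $W(g)$ be the sum of $w(g,Z)$ over the classes $Z\in\cB$ with $Z\neq X$ and $g\notin Z$. We claim that $W(g)\geq\mu$. For $g\in C$, this holds because $(\cB,g)$ is active. For $g\in C_{Y_j}-e$, the pair $(\cB_{Y_j},g)$ is active by~\eqref{eq:pass}. The class that replaced $Y_j$ contains $g$, so it is not clear for this pair. After discarding the class that replaced $X$, at least $p$ clear classes remain, and they belong to $\cB$ and differ from $X$. Hence $W(g)\geq\mu(\cB_{Y_j},g)\geq\mu$.

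We sum over $A$, and apply~\eqref{eq:cap} to the $k-1=p+t$ classes other than $X$. Together with~\eqref{eq:A}, this gives
\[
(p+t)rt\geq\mu|A|\geq\mu\cdot\max\{p,\,pr-\mu\}+3p\geq p^2(r-1)+3p .
\]
The last step is immediate if $\mu\geq p(r-1)$, and follows from the concavity of $\mu(pr-\mu)$ if $p\leq\mu\leq p(r-1)$. However,
\begin{align*}
p^2(r-1)+3p-(p+t)rt
&=(r-2)\big(p(p-t)-t^2\big)+\big(p(p-2t+3)-2t^2\big)\\
&\geq(r-2)(5t^2-5t+1)+(t^2+5t-2)\\
&>0,
\end{align*}
a contradiction.

\medskip
The argument is a local search. Start from any partition into bases of $M$ and an element $e$ lying in a circuit of its class. Case 1 uses optimality only against polynomially many partitions, each reached by at most two symmetric exchanges, so one of these has smaller total nullity. In Case 2, either some $\cB_Y$ has smaller total nullity, or one of the pairs considered for $g\in A$ has the same total nullity and a smaller value of $\mu$. Both quantities are integers between $0$ and $kr=n$, so the search ends after $O(n^2)$ rounds.
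\end{proof}

\begin{rem}\label{rem:open}
Suppose that $N$ is an elementary split matroid and that $S$ is the disjoint union of $k\geq3$ bases in both $M$ and $N$. We do not know whether $S$ can always be partitioned into $k$ common bases. It would suffice to treat $k=3$: by Theorem~\ref{thm:main}, we can set aside $k-3$ common bases so that the rest is a disjoint union of three bases in both matroids.
\end{rem}

\section{Applications}
\label{sec:app}

We first apply Theorem~\ref{thm:main} to three standard packing and covering problems, and then use Theorem~\ref{thm:exact} to obtain an exact characterization. The matroid $M$ remains arbitrary throughout.

\subsection{Split matroids}

Let $w\in\bZ^S_{\geq0}$. A \textbf{fractional $w$-packing} assigns numbers $\lambda_B\geq0$ to the common bases so that $\sum_B\lambda_B\chi_B\leq w$. Its \textbf{size} is $\sum_B\lambda_B$. It is a \textbf{$w$-packing} if every $\lambda_B$ is an integer.

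\begin{thm}\label{thm:pack}
Let $M$ be a matroid and $N$ an elementary split matroid of the same positive rank, and let $\lambda^*$ be the maximum size of a fractional $w$-packing. Then a $w$-packing of size at least $\lfloor\lambda^*\rfloor-1$ exists and can be found in polynomial time.
\end{thm}

\begin{proof}
Let $k=\lfloor\lambda^*\rfloor$; we may assume that $k\geq2$. By Proposition~\ref{prop:edmonds}\ref{it:cara}, $k$ is the largest integer for which $\{x\in kP(M,N)\mid x\leq w\}$ is nonempty, so it can be found by binary search. This polytope contains an integer point $x$ by Proposition~\ref{prop:edmonds}\ref{it:box}. The common bases $B_2,\dots,B_k$ given by Theorem~\ref{thm:main} for $x$ form a $w$-packing.
\end{proof}

Taking for $w$ the vector of Remark~\ref{rem:sharp} shows that the bound is attained for every integer value $\lambda^*\geq2$. In the next theorem the ranks of the two matroids may differ.

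\begin{thm}\label{thm:cover}
Let $M$ be a matroid and $N$ an elementary split matroid on $S$, and let $k\geq2$.
\begin{enumerate}[label=(\alph*)]\itemsep0em
\item If each of $M$ and $N$ has $k$ disjoint bases, then they have $k-1$ disjoint common spanning sets.\label{it:span}
\item If $M$ and $N$ are $k$-coverable, then $S$ can be partitioned into $k+1$ common independent sets.\label{it:cov}
\end{enumerate}
In both cases the sets can be found in polynomial time.
\end{thm}

\begin{proof}
Let $H_1,\dots,H_q$, $r,r_1,\dots,r_q$ be a non-redundant representation of $N$. Put $m=\lceil n/k\rceil$ and $d=km-n$, so that $0\leq d<k$. If $d=0$, let $D=\emptyset$. Otherwise let $D$ consist of a single new element. Set $S'=S\cup D$ and $x=\chi_S+d\chi_D$; then $x(S')=km$. In each part, we apply Theorem~\ref{thm:main} to $x$ and two matroids $M'$ and $N'$ of rank $m$ on $S'$.

\medskip
\noindent\ref{it:span} The ranks of $M$ and $N$ are at most $\lfloor n/k\rfloor=m-|D|$. Let the bases of $M'$ be the $m$-element sets $X\subseteq S'$ for which $X-D$ spans $M$. This is a matroid, obtained by adding $D$ as a set of loops and then truncating the dual. Any $k$ disjoint bases of $M$ extend to a partition of $S$ into $k-d$ sets of size $m$ and $d$ sets of size $m-1$. Adding $D$ to the smaller sets shows that $x\in kP(M')$. Define $N'$ from $N$ in the same way, so that $x\in kP(N')$.

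For an $m$-element set $X\subseteq S'$, we have $|X-D|\geq r$. By~\eqref{eq:rank}, $X-D$ spans $N$ if and only if $|X-D-H_i|\geq r-r_i$ for all $i$. This says that $|X\cap H'_i|\leq r'_i$, where $H'_i=H_i\cup D$ and $r'_i=r_i+m-r$. As $|D|\leq m-r$, for $i\neq j$ we get
\[
|H'_i\cap H'_j|\leq r_i+r_j-r+|D|\leq r'_i+r'_j-m .
\]
Hence $N'$ is an elementary split matroid. If $B_1,\dots,B_k$ are given by Theorem~\ref{thm:main}, then $B_2-D,\dots,B_k-D$ are disjoint and span both $M$ and $N$.

\medskip
\noindent\ref{it:cov} Now the ranks of $M$ and $N$ are at least $m$. Let $M'$ be obtained from $M$ by adding $D$ as a set of coloops and truncating to rank $m$. Since $|X|\leq kr_M(X)$ for all $X\subseteq S$ and $d<k$, we have $x\in kP(M')$.

Let $N'$ be the elementary split matroid on $S'$ defined by $H_1,\dots,H_q$ and $m,r_1,\dots,r_q$. Condition~\eqref{eq:H} holds because $m\leq r$. We have $x(H_i)=|H_i|\leq kr_i$, and so $|S'-H_i|\geq x(S'-H_i)/k\geq m-r_i$. Thus $N'$ has rank $m$ by~\eqref{eq:rank}, and $x\in kP(N')$ by~\eqref{eq:poly}.

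Let $B_1,\dots,B_k$ be given by Theorem~\ref{thm:main}. The sets $B_j-D$ partition $S$ and are independent in $M$. For $j\geq2$, they are independent in $N$ as well. If $B_1-D$ is dependent in $N$, then $B_1$ overfills exactly one hyperedge $H_i$, and $|B_1\cap H_i|\leq2r_i$ by Theorem~\ref{thm:main}\ref{it:m2}. Splitting $B_1-D$ into two parts with at most $r_i$ elements of $H_i$ each completes the partition.
\end{proof}

\subsection{Sparse paving matroids}

We state the characterization in the generality of Theorem~\ref{thm:exact}. The case $t=1$ consists of the duals of paving matroids, and so includes all sparse paving matroids.

\begin{thm}\label{thm:minmax}
Let $M$ and $N$ be matroids of rank $r$ on $S$ such that every hyperplane of $N$ has nullity at most $t$, where $t\geq1$. Let $k\geq4t$, or let $t=1$ and $k\neq2$. Then $M$ and $N$ have $k$ disjoint common bases if and only if
\begin{equation}\label{eq:minmax}
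|S-(X\cup Y)|\geq k\big(r-r_M(X)-r_N(Y)\big)\quad\text{for all } X,Y\subseteq S .
\end{equation}
If such bases exist, then they can be found in polynomial time.
\end{thm}

\begin{proof}
A common basis has at most $r_M(X)+r_N(Y)$ elements in $X\cup Y$, which proves necessity.

For sufficiency, let $M^k$ and $N^k$ denote the unions of $k$ copies of $M$ and of $N$. By the matroid union theorem, the rank of $Z$ in $M^k$ is $\min_{X\subseteq Z}\{|Z-X|+kr_M(X)\}$, and similarly for $N^k$. Hence~\eqref{eq:minmax} implies $r_{M^k}(Z)+r_{N^k}(S-Z)\geq kr$ for all $Z\subseteq S$. By the matroid intersection theorem, $M^k$ and $N^k$ have a common independent set $T$ of size $kr$, and it can be found in polynomial time. This set is a disjoint union of $k$ bases in each of $M$ and $N$.

If $k=1$, then we are done. Otherwise, observe that $N|T$ is loopless, has rank $r$, and its hyperplanes have nullity at most $t$. Theorem~\ref{thm:exact} applied to $M|T$ and $N|T$ gives the required bases.
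\end{proof}

The value $k=2$ is a real exception. The matroids of Remark~\ref{rem:sharp} satisfy~\eqref{eq:minmax} for $k=2$, but they do not have two disjoint common bases. The last theorem shows that the exception is also algorithmic. Its lower bound uses a known construction: sparse paving matroids with a parity constraint appear in~\cite{BScomplexity}, and the form below follows H\"orsch, Imolay, Mizutani, Oki and Schwarcz~\cite{HIMOS}.

\begin{thm}
Consider the problem of deciding whether a matroid $M$ and a sparse paving matroid $N$ have $k$ disjoint common bases. For $k\neq2$, it can be solved in polynomial time, even if $k$ is part of the input. For $k=2$, every deterministic algorithm needs exponentially many independence queries.
\end{thm}

\begin{proof}
The first statement follows from Theorem~\ref{thm:minmax} and its proof. For the second, let $r\geq3$ be odd, and let $M$ be the partition matroid with classes $\{a_1,b_1\},\dots,\{a_r,b_r\}$. Call a basis of $M$ \emph{even} if it contains an even number of the elements $a_i$. Two distinct even bases share at most $r-2$ elements. Hence the even bases are the hyperedges of a sparse paving matroid $N_0$ of rank $r$. For an even basis $T$, let $N_T$ be the sparse paving matroid obtained by omitting the hyperedge $T$.

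As $r$ is odd, exactly one of any two disjoint bases of $M$ is even. Thus $M$ and $N_0$ do not have two disjoint common bases, while $T$ and $S-T$ are common bases of $M$ and $N_T$. The oracles of $N_0$ and $N_T$ differ only on the set $T$. So on the input $(M,N_0)$, a correct algorithm has to query all $2^{r-1}$ even bases.
\end{proof}

\end{document}
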